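# An Edgeworth expansion for the loss of a large credit portfolio with fast stochastic volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Kolliopoulos proved that the loss of a large first-passage credit portfolio with fast mean-reverting volatility converges in law to a constant-volatility loss. Their theorem gives no rate, excludes leverage, and requires identical volatility dynamics. We allow leverage, heterogeneous firms and unbounded volatility, and we identify the correction of order $\sqrt\epsilon$. The remainder is $O(\epsilon^{1-\eta})$ for every $\eta>0$, uniformly in the number of firms. For the infinite pool, under a non-degeneracy condition, the expansion holds locally in total variation, and so covers tail probabilities and CDO tranches. We also obtain an approximation that is valid along the realised market path. These results follow from a dimension-free expansion for first-passage events of weakly dependent Itô processes.

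## 1. Introduction

### 1.1 The model

Following [HK], the distance to default $X^i$ and the volatility factor $Y^i$ of firm $i$ satisfy

$$dX^i=\big(r_i-\tfrac12h(Y^i)^2\big)dt+h(Y^i)\Big(\rho_{1,i}\,dW^0+\sqrt{1-\rho_{1,i}^2}\,dW^i\Big),$$

$$dY^i=\frac{\kappa_i}{\epsilon}(\theta_i-Y^i)\,dt+\frac{\xi_i}{\sqrt\epsilon}\,\beta(Y^i)\Big(\rho_{2,i}\,dB^0+\sqrt{1-\rho_{2,i}^2}\,dB^i\Big).$$

The Brownian motions are independent, except that $W^0$ and $B^0$ have correlation $\rho_3$, the *leverage*. This is the large vol-of-vol regime (L). In the small vol-of-vol regime (S), $\xi_i/\sqrt\epsilon$ is replaced by $\xi_i$.

Let $\tau_i$ be the first time $X^i$ hits $0$. Fix $T>0$, let $\mathcal F^0=\sigma(W^0,B^0)$, and define the losses

$$L^{\epsilon,N}=\frac1N\sum_{i\le N}1_{\{\tau_i\le T\}},\qquad L^{\epsilon,\infty}=\lim_N L^{\epsilon,N}=P(\tau_1\le T\mid\mathcal F^0).$$

We make four assumptions.

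* **(A1)** The types $\mathsf c_i=(r_i,\rho_{1,i},\rho_{2,i},\kappa_i,\theta_i,\xi_i)$ are i.i.d. in a compact set on which $\kappa>0$ and $|\rho_1|<1$. The $Y_0^i$ are i.i.d. and bounded. The $X_0^i$ are i.i.d., with all moments and a bounded density $f_0$ on $(0,\infty)$. These three families and the noise are independent.
* **(A2)** $|\beta(y)-\beta(y')|^2\le C(|y-y'|+|y-y'|^2)$, and $\beta(y)=o(|y|)$ at infinity.
* **(A3)** $|h(y)-h(y')|\le C(1+|y|+|y'|)^C|y-y'|^{\vartheta}$ for some $\vartheta>0$. If $\beta\equiv1$, the polynomial factor may be replaced by $e^{C(|y|+|y'|)}$. In regime (S), $h$ is also $C^2$ near the possible values of $\theta$.
* **(A4)** $\inf_{\mathsf c}\bar\sigma(\mathsf c)>0$, where $\bar\sigma$ is defined below.

These cover the Heston model, with no Feller condition, and the exponential Ornstein–Uhlenbeck model.

Let $(Y^*,Y'^*)$ have the joint stationary law of the volatility factors of two distinct firms of types $\mathsf c,\mathsf c'$. In regime (S), take $(Y^*,Y'^*)=(\theta,\theta')$. Put

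$$\bar\sigma^2(\mathsf c)=E\,h(Y^*)^2,\qquad \mathcal K(\mathsf c,\mathsf c')=\rho_1\rho_1'\,E[h(Y^*)h(Y'^*)].$$

In the *limit model*, given the types, the $\bar X^i$ are jointly Brownian. They start from $X_0^i$ and have drifts $\bar b^i=r_i-\bar\sigma^2(\mathsf c_i)/2$, variance rates $\bar\sigma^2(\mathsf c_i)$ and covariance rates $\mathcal K(\mathsf c_i,\mathsf c_j)$. The losses are $\bar L^N$ and $\bar L^\infty=\lim_N\bar L^N$. This limit exists by exchangeability.

### 1.2 Previous results

* Hambly and Kolliopoulos [HK] prove $L^{\epsilon,\infty}\Rightarrow\bar L^\infty$ in regime (L), with no rate. They assume $\rho_3=0$, bounded $h$, and common volatility parameters. They also show that the convergence is in general not strong. In regime (S) they bound the time-integrated error of the distribution function by $O(\epsilon^{1/3})$, *assuming* that the limiting loss has a bounded density.
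* Cozma and Reisinger [CR] propose pathwise approximations for default at a fixed date. They derive them heuristically and test them numerically.
* Zitridis [Z] proves a leading-order weak rate for smooth functionals of slow–fast conditional McKean–Vlasov equations. There is no boundary, and the common-noise coefficients do not depend on the fast variable.
* For one asset, the $\sqrt\epsilon$ correction is classical: see [FPSS, F1] for European options and [FSS] for defaultable bonds. Fouque, Wignall and Zhou [FWZ] derive perturbation formulas for a fixed number of names. Fukasawa [F2] proves a short-maturity expansion for one-asset barrier options, and identifies payoffs that jump at the barrier as an obstruction.

To our knowledge, no rate was known for the large-pool loss in regime (L), even for smooth payoffs, and no correction had been justified uniformly in $N$.

### 1.3 New results

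**Theorem A (expansion, uniformly in the pool size).** Assume (A1)–(A4). There are linear functionals $\mathcal C^N$, $1\le N\le\infty$, such that for every $\eta>0$ and $\phi\in C^6[0,1]$,

$$\big|E\phi(L^{\epsilon,N})-E\phi(\bar L^N)-\sqrt\epsilon\,\mathcal C^N(\phi)\big|\le C_\eta\|\phi\|_{C^6}\,\epsilon^{1-\eta}.$$

The constant $C_\eta$ does not depend on $N$. In regime (L), $\mathcal C^N$ is proportional to $\rho_3$. In regime (S) it vanishes.

The correction is given by (2) and (14) below, and for a homogeneous infinite pool by (18). Section 6 shows that the rate $\sqrt\epsilon$ is attained in the Heston model.

For the next result, let $\hat h^i_t=E[h(Y^i_t)\mid B^0,\mathsf c_i]$ in regime (L), and $\hat h_t^i=h(\theta_i)$ in regime (S). Let $\tilde L^\epsilon$ be the infinite-pool loss of

$$\tilde X^i_t=X_0^i+\bar b^it+\rho_{1,i}\int_0^t\hat h^i_s\,dW_s^0+\sqrt{\bar\sigma^2(\mathsf c_i)-\mathcal K(\mathsf c_i,\mathsf c_i)}\;W^i_t. \tag{1}$$

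For a homogeneous pool this is the one-dimensional model of [BHHJR], with the market Brownian motion replaced by an explicit martingale.

**Theorem B (pathwise approximation).** Under (A1)–(A4), $\|L^{\epsilon,\infty}-\tilde L^\epsilon\|_{L^2}\le C_\eta\,\epsilon^{1/2-\eta}$ for every $\eta>0$.

**Theorem C (loss distribution and tranches).** Assume (A1)–(A4), $h\ge0$, $\inf\rho_1>0$ and $|\rho_3|<1$. Let $f_0$ be continuous and positive on an interval $(x_-,x_+)$ and zero elsewhere. Assume one of the following:

* (a) all firms have the same type;
* (b) $x_+=\infty$ and $\log f_0(x)=o(x^2)$ as $x\to\infty$.

Then $\bar L^\infty$ has a $C^\infty$ density $p_0$ on $(0,1)$, and $\mathcal C^\infty$ is represented on $(0,1)$ by a $C^\infty$ function $p_1$. For $0<l_0<l_1<1$ and $\eta>0$,

$$\sup_{B\subset[l_0,l_1]\text{ Borel}}\Big|P(L^{\epsilon,\infty}\in B)-\int_B(p_0+\sqrt\epsilon\,p_1)\Big|\le C\epsilon^{1-\eta}.$$

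Consequently the expansion of Theorem A, with $N=\infty$ and remainder $O(\epsilon^{1-\eta})$, extends to $\phi=1_{(x,1]}$ and $\phi=(\cdot-x)^+$, uniformly in $x\in[l_0,l_1]$.

In particular, in the two cases studied in [HK], namely (L) with $\rho_3=0$ and (S), the error at a fixed maturity is $O(\epsilon^{1-\eta})$. Our assumptions on the initial data and on the continuity of $h$ are stronger than those needed for qualitative convergence. We do not remove the factor $\epsilon^{-\eta}$.

### 1.4 Method

The usual corrector argument needs four derivatives of the limiting value function. Here these derivatives blow up at the barrier, because the common noise makes the barrier rough [L].

We condition on the common part of the limiting noise. The value function then becomes an average of multi-affine functions of one-firm survival probabilities, which gives bounds independent of $N$. Near the barrier we multiply two small probabilities: that of having survived so far, and that of surviving afterwards. This controls every remainder except the fourth derivative in a single coordinate. For that term we find a cancellation by a dyadic decomposition in time.

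Three ingredients are borrowed. Freezing the state over a short lag is the classical device of averaging theory. The relation $\lesssim$ below adapts the stochastic domination notation of Erdős, Knowles and Yau. Passing from smooth test functions to total variation by integration by parts follows an idea developed in [BCP].

## 2. A dimension-free expansion

Let $Z^i_t=\int_0^tb^i_s\,ds+M^i_t$, $i\le N$, where the $M^i$ are continuous $(\mathcal F_t)$-martingales started at $0$ with $d\langle M^i,M^j\rangle=a_t^{ij}dt$. These processes depend on $\epsilon$. Let $X^i=X_0^i+Z^i$, where the $X_0^i>0$ have laws not depending on $\epsilon$ and are independent of each other and of the filtration.

Take weights $w_i>0$ with $\sum w_i=1$, and put $L^\epsilon=\sum_iw_i1_{\{\tau_i\le T\}}$.

Fix constants $\bar b^i$ and $\bar a^{ij}$. For words $\mathbf i$ of length one or two, set

$$A^{(i)}=b^i-\bar b^i,\qquad A^{(i,j)}=\tfrac12(a^{ij}-\bar a^{ij}).$$

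Fix also constants $\gamma^{\mathbf i,k}$. The following bounds are assumed for every $p<\infty$, uniformly in the indices, in $t\le T$ and in $\epsilon$.

* **(H1)** The constants $\bar b^i,\bar a^{ij},\gamma^{\mathbf i,k}$, the densities of the $X_0^i$, and the $L^p$ norms of $X_0^i,b_t^i,a_t^{ii}$ are bounded. Also $\bar a\ge\lambda\,\mathrm{Id}$ for some $\lambda>0$.
* **(H2)** For each small $\eta>0$, with $\ell=\epsilon^{1-\eta}$ and $t\ge\ell$,
$$\big\|E[A^{\mathbf i}_t\mid\mathcal F_{t-\ell}]\big\|_p+\big\|E[A_t^{\mathbf i}(Z^k_t-Z^k_{t-\ell})\mid\mathcal F_{t-\ell}]-\sqrt\epsilon\,\gamma^{\mathbf i,k}\big\|_p\le C_{p,\eta}\,\ell .$$
* **(H3)** For each $i$ there is a continuous process $Z^{i*}$ with stationary increments such that $\|\sup_{t\le T}|Z_t^i-Z_t^{i*}|\|_p\le C_p\sqrt\epsilon$.

Let $\bar Z$ be a Brownian motion with drift $\bar b$ and covariance $\bar a$. Let $\bar X$ be $X_0+\bar Z$ with each coordinate absorbed at $0$, and let $\bar L$ be its loss. Put $U(s,x)=E[\phi(\bar L)\mid\bar X_s=x]$ and

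$$\mathcal C_d(\phi)=\sum_{\mathbf i,k}\gamma^{\mathbf i,k}\int_0^TE\big[\partial_{\mathbf i}\partial_kU(s,\bar X_s);\ \bar X^j_s>d\text{ for each letter }j\text{ of }\mathbf ik\big]\,ds. \tag{2}$$

**Theorem 1.** Under (H1)–(H3), the limit $\mathcal C(\phi)=\lim_{d\downarrow0}\mathcal C_d(\phi)$ exists. For every $\eta>0$,

$$|E\phi(L^\epsilon)-E\phi(\bar L)-\sqrt\epsilon\,\mathcal C(\phi)|\le C\|\phi\|_{C^6}\,\epsilon^{1-\eta}.$$

The constant $C$, and the rate of convergence of $\mathcal C_d$, depend only on $\eta$, $T$ and the constants in (H1)–(H3). They do not depend on $N$ or on the weights.

## 3. Proof of Theorem 1

### 3.1 Conventions

Assume $\|\phi\|_{C^6}\le1$. Fix a small $\eta>0$, take $\epsilon$ small, and set

$$\ell=\epsilon^{1-\eta},\qquad\delta=\epsilon^{1/2-\eta},\qquad\varsigma=\epsilon^{20},\qquad w_J=\prod_{j\in J}w_j .$$

A quantity is *negligible* if it is $O(\epsilon^K)$ for every $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $\mathsf a\lesssim\mathsf b$ if, for an absolute constant $c$ and every $K$,

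$$P(\mathsf a>C_K\epsilon^{-c\eta}\,\mathsf b+C_K\epsilon^K)\le C_K\epsilon^K .$$

All variables below have moments bounded by powers of $1/\epsilon$, so $\lesssim$ passes to expectations. When a term carries a factor $w_J$, so does its negligible error. We never take a union bound over firms.

We have $|A_s^{\mathbf i}|\lesssim1$ and $\log(1/\epsilon)\lesssim1$. By the Burkholder–Davis–Gundy (BDG) inequality, the oscillation of $Z^j$ on a given interval of length $\ell$ is at most $\delta/4$ w.o.p. Since $\eta$ is arbitrary, it suffices to show that the error in Theorem 1 is $\lesssim\delta^2$.

Let $\mathbb D$ be the set of powers of $2$ in $[\varsigma,\epsilon^{-\eta}]$. Both its cardinality and its largest element are $\lesssim1$. Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[2\delta,\epsilon^{-\eta}]$, is supported in $[\delta,2\epsilon^{-\eta}]$, and satisfies $|\chi^{(k)}(x)|\le C_kx^{-k}$. For a function $g$ on $(0,\infty)$ write $|g|_1=\int|g|$.

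A copy of $\bar Z$ satisfies (H1)–(H3) with $A=0$ and $\gamma=0$. Every lemma below therefore applies to it in place of $Z$.

### 3.2 One-firm estimates

Let $D^j_s=Z^j_s-\min_{r\le s}Z^j_r$.

**Lemma 2.** $P(D_s^j\le x)\lesssim(x\vee\delta)/\sqrt s$.

*Proof.* Drop the index $j$. We may assume $s\ge2\ell$. For a process with stationary increments, $D_s$ is stochastically increasing in $s$. Hence, by (H3), for $r\le s/2$ and up to negligible terms,

$$P(D_s\le x)\le P(D_r\le x+\delta)\le\tfrac2\lambda E[a_{r+\ell};D_r\le x+\delta]\le\tfrac2\lambda E[a_{r+\ell};D_{r+\ell}\le y],$$

where $y=x+2\delta$. The middle step uses (H2).

Choose a convex $\psi\in C^2$ with $\psi(0)=\psi'(0)=0$, $\psi''=1$ on $[0,y]$, and $\psi'\le2y$. In Itô's formula for $\psi(D)$ the reflection term vanishes, so

$$E\int_0^sa_r1_{\{D_r\le y\}}\,dr\le4y\Big(ED_s+E\int_0^s|b_r|\,dr\Big)\le Cy\sqrt s.$$

Now average the first display over $r\in[0,s/2]$. ∎

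Write $\bar Z=\Gamma+\sqrt\lambda\,W$. Here $W$ is a standard Brownian motion in $\mathbb R^N$, and $\Gamma$ is an independent Brownian motion with drift $\bar b$ and covariance $\bar a-\lambda\,\mathrm{Id}$. Both are independent of $X_0$ and of $(\mathcal F_t)$. Write $E^\Gamma$ for integration over $\Gamma$ only. Define the random operators

$$Q^j_{s,t}g(x)=E\Big[g(x+\bar Z^j_t-\bar Z_s^j);\ x+\min_{s\le r\le t}(\bar Z^j_r-\bar Z^j_s)>0\ \Big|\ \Gamma\Big].$$

Put $u=\sqrt{t-s}$. The function $Q^j_{s,t}1$ is increasing with values in $[0,1]$. By the reflection principle,

$$E\,Q^j_{s,t}1(x)\le Cx/u. \tag{3}$$

The kernel of $Q_{s,t}^j$ is dominated by a shifted Gaussian kernel of variance $\lambda u^2$. So $|Q_{s,t}^jg|_1\le|g|_1$ and $\sup|Q_{s,t}^jg|\le C|g|_1/u$. Splitting $[s,t]$ at its midpoint gives

$$\int_0^{4x}|Q^j_{s,t}g|\le C|g|_1\Big(1\wedge\frac xu\Big)V_j(x),\qquad 0\le V_j\le1,\qquad EV_j(x)\le C\Big(1\wedge\frac xu\Big). \tag{4}$$

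Here $V_j(x)=Q^j_{s,(s+t)/2}1(4x)$ for $x<u$, and $V_j(x)=1$ otherwise.

Let $\varrho(x)=\epsilon^\eta(x\wedge1)$. A random smooth function $g$ is *tame of size $B$* if, for all $k$ and $p$,

$$\Big\|\sup_{x\ge\varsigma/8}\varrho(x)^k|g^{(k)}(x)|\Big\|_p\le C_{k,p}B.$$

"Tame" alone means tame of size $\epsilon^{-2}$.

**Lemma 3.**

(i) $Q^j_{s,t}1$ is tame of size $1$. If $g$ is tame and vanishes on $(0,\delta)$, then $Q_{s,t}^jg$ is tame.

(ii) If $g$ is tame and $k\le4$, then $|g^{(k)}(x)|\lesssim x^{-k-1}\int_0^{2x}|g|$, simultaneously for all $x\in[\varsigma/4,2\epsilon^{-\eta}]$.

*Proof.* (i) Let $\Lambda$ be the Hölder norm of $\Gamma^j$ of order $\frac12-\frac\eta{100}$. It has all moments. For $x\ge\varsigma/8$, put $r=\varrho(x)/(4+4\Lambda)^2$. Then $r\le x/4$, and $\Gamma^j$ moves by at most $x/4$ in time $r^2$.

By the strong Markov property of $W$, the function $(s',y)\mapsto Q^j_{s',t}g(y+\Gamma^j_{s'}-\Gamma^j_s)$ solves the backward heat equation on $[s,(s+r^2)\wedge t)\times(x-r,x+r)$. We claim that

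$$r^k|\partial^kQ_{s,t}^jg(x)|\le C_k\Big(\sup|g|+\sum_{m\le k}r^m\sup_{[x/2,3x/2]}|g^{(m)}|\Big).$$

If $s+r^2\le t$, this is the interior derivative estimate for the heat equation. Otherwise, multiply the terminal datum by a cutoff at scale $r$ that equals $1$ for $|y-x|\le r/2$. The whole-line solution with this datum obeys the claimed bound, by the maximum principle. After subtracting it, the terminal values vanish for $|y-x|<r/2$. So the difference extends by zero past time $t$, and the interior estimate applies again. The claim gives (i).

(ii) On the interval of length $\epsilon^\eta\varrho(x)$ centred at $x$, replace $g$ by its Taylor polynomial of degree $M-1$, and use the equivalence of norms on polynomials. After rescaling the interval to length one, the error and its first four derivatives are at most $C_M\epsilon^{M\eta}\sup\varrho^M|g^{(M)}|$. Take $M$ large. ∎

Let $X^\varsigma$ be $X$ with each coordinate sent to $0$, and kept there, as soon as it is at most $\varsigma$. Define $\bar X^\varsigma$ in the same way. Integrating over $X_0^j$ only, define the random measures

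$$\mu^j_s(f)=E\big[f(X^j_s);\ \min_{r\le s}X_r^j>\varsigma\ \big|\ Z\big],\qquad\mu^j_-(f)=\mu^j_{s-\ell}(\chi f).$$

The density of $\mu_s^j$ at $y$ is at most $C1_{\{y>D_s^j+\varsigma\}}$. Put $\Delta^j=Z_s^j-Z^j_{s-\ell}$ and $e(x)=\delta/(x\vee\delta)$. Any statement involving $\mu_-$ or $\Delta$ assumes $s\ge\ell$.

**Lemma 4.** Suppose that the suprema of $|f|,|f'|,|f''|$ on $[\varsigma/4,\infty)$ have moments bounded by powers of $1/\epsilon$. For $m=0,1,2$,

$$\Big|\mu_s^j(f)-\sum_{k<m}(\Delta^j)^k\mu^j_-(f^{(k)})\Big|\lesssim\sum_{x\in\mathbb D}x\,e(x)^m\,1_{\{D_s^j\le x\}}\max_{k\le m}\sup_{[x/4,2x]}x^k|f^{(k)}|. \tag{5}$$

In the *truncated version*, $\mu^j_s(f)$ is replaced by $\mu^j_s(f1_{(d,\infty)})$ with $d\in[\delta/2,\delta]$, and only scales $x\ge\delta/2$ are needed. The bound for $m=0$, with only these scales, also holds for $|\mu_-^j(f)|$.

*Proof.* Drop $j$ and work on the event that $Z$ oscillates by at most $\delta/4$ on $[s-\ell,s]$. A firm that is above $\delta$ at time $s-\ell$ then survives until time $s$. So $\mu_-(f)=\mu_s((\chi f)(\cdot-\Delta))$, and the left side of (5) is a single integral against $\mu_s(dy)$.

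For $3\delta\le y\le\epsilon^{-\eta}/2$, the integrand is an ordinary Taylor remainder. For $y<3\delta$, bound each term separately. In that range $e$ is bounded below, and the shifted terms vanish unless $y\ge3\delta/4$. The mass above $\epsilon^{-\eta}/2$ is negligible by (H1). Finally, $\mu_s((x/2,x])\le Cx1_{\{D_s\le x\}}$. ∎

### 3.3 Multi-affine test functions

We consider functions $F(x)=\Psi(g_1(x_1),\dots,g_N(x_N))$ at a time $t\le T$. Here $\Psi$ is affine in each variable and $g_j(0)=0$. There are two cases.

*The main case.* Here $t=T$ and $g_j=1_{(0,\infty)}$. Also $\Psi(q)=E\phi(\sum w_j\mathsf b_j)$, where the $\mathsf b_j$ are independent Bernoulli$(1-q_j)$ variables. A mixed derivative $\partial_J\Psi$ is an average of iterated differences of $\phi$. Hence

$$|\partial_J\Psi|\le w_J\quad\text{on }[0,1]^N,\qquad|J|\le6. \tag{6}$$

*The auxiliary case.* Here $\Psi(q)=\Psi_0((q_j)_{j\notin I})\prod_{i\in I}q_i$, where $|I|\le3$ and $|\partial_J\Psi_0|\le w_J$ on the unit cube for $0\le|J|\le3$. The $g_j$ are tame and supported in $[\delta,2\epsilon^{-\eta}]$. For $j\notin I$ they take values in $[0,1]$. The family $(g_j)$ is independent of everything else.

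In both cases put $g_{j,s}=Q^j_{s,t}g_j$. We identify words with multi-indices. For a multi-index $\alpha$ with support $J$, set

$$\Psi^\alpha(p)=\partial_J\Psi(p)\prod_{j\in J}p_j,\qquad p_j=\mu_s^j(\partial^{\alpha_j}g_{j,s}),\qquad p_j^-=\mu_-^j(\partial^{\alpha_j}g_{j,s}),$$

$$\mathcal U^\alpha=\Psi^\alpha(p),\qquad\mathcal U^\alpha_-=\Psi^\alpha(p^-).$$

Since $\partial_J\Psi$ does not depend on the variables in $J$, the function $\Psi^\alpha$ is multi-affine.

**Lemma 5.** For $t\ge\varsigma$,

$$EF(X^\varsigma_t)-EF(\bar X_t^\varsigma)=\sum_{\mathbf i}\int_0^{t-\varsigma}E[A_s^{\mathbf i}\,\mathcal U^{\mathbf i}]\,ds+O(\epsilon). \tag{7}$$

*Proof.* The coordinates of $\bar Z$ are independent given $\Gamma$. Hence

$$U_F(s,x):=E[F(\bar X_t)\mid\bar X_s=x]=E\,\Psi\big((g_{j,s}(x_j))_j\big).$$

This function solves the backward equation of $\bar Z$ in its positive coordinates. By Lemma 3, its derivatives in coordinates above $\varsigma$ are bounded.

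Apply Itô's formula to $U_F(s,X_s^\varsigma)$ between the killing times, up to time $t-\varsigma$. The drift is $\sum A_s^{\mathbf i}\partial_{\mathbf i}U_F$, summed over words in the surviving firms. Integrating over the independent $X^j_0$ and using multi-affinity gives the integrand in (7).

Two errors remain. For both, note that $\sum_j\sup|\partial_j\Psi|$ is $O(\epsilon^{-6})$ in every $L^p$, where the supremum is over the relevant values of the arguments.

* Each firm is killed at most once. By (3), the expected size of the jump of $g_{j,s}$ is at most $C\sup|g_j|\,\varsigma/\sqrt\varsigma=C\sup|g_j|\,\epsilon^{10}$.
* Both $\mu^j_{t-\varsigma}(g_{j,t-\varsigma})$ and $\mu_t^j(g_j)$ are within $O(\epsilon^{10-5/2})$ of $\mu^j_{t-\varsigma}(g_j)$ in $L^p$. Indeed, oscillations over time $\varsigma$ are $O(\epsilon^{10})$, the densities are bounded, and $\sup|g_j|+\sup|g_j'|=O(\epsilon^{-5/2})$.

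Thus $EF(X_t^\varsigma)-EU_F(0,X_0)$ equals the right side of (7). Subtract the same identity for the limit model, where $A=0$. ∎

Now define

$$n_j(x)=1_{\{D_s^j\le x\}}\int_0^{4x}|g_{j,s}|,\qquad R^j_{k,m}=\sum_{x\in\mathbb D}x^{-k}e(x)^m\,n_j(x).$$

By Lemma 3, the right side of (5) with $f=\partial^kg_{j,s}$ is $\lesssim R^j_{k,m}$ whenever $k+m\le4$. Expanding $\Psi^\alpha$ around $p^-$ therefore gives

$$\mathcal U^\alpha=\mathcal U_-^\alpha+\sum_{|\nu|=1}\mathcal R^{\alpha,\nu},\qquad\mathcal U^\alpha=\mathcal U_-^\alpha+\sum_k\Delta^k\,\mathcal U_-^{\alpha+e_k}+\sum_{|\nu|=2}\mathcal R^{\alpha,\nu}, \tag{8}$$

where, for $|\alpha+\nu|\le4$ and $J'=\operatorname{supp}(\alpha+\nu)$,

$$|\mathcal R^{\alpha,\nu}|\lesssim\sup|\partial_{J'}\Psi|\prod_{j\in J'}R^j_{\alpha_j,\nu_j}. \tag{9}$$

For the first expansion, replace $p_k^-$ by $p_k$ one index at a time, starting with the indices in $J$. For the second, use Taylor's formula. Its quadratic remainder contains only pairs $k\ne l$, and these give the terms $\nu=e_k+e_l$. The term $\nu=2e_k$ is $\partial_k\Psi^\alpha(p^-)$ times the remainder in (5) with $m=2$.

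In the auxiliary case, the supremum in (9) is over $q_j\in[0,1]$ for $j\notin I$ and $|q_i|\le C|g_i|_1$ for $i\in I$. The bound (9) with $\nu=0$ holds for $\mathcal U^\alpha$ and $\mathcal U_-^\alpha$. All of this remains true when the $p_j$ with $j\in J$ are truncated as in Lemma 4.

### 3.4 A first-order bound

**Proposition 6.** In the auxiliary case, with $\mathcal N=E\prod_{i\in I}|g_i|_1$,

$$|EF(X_t^\varsigma)-EF(\bar X_t^\varsigma)|\lesssim\mathcal N\delta/\sqrt t+\epsilon .$$

*Proof.* Both expectations are $O(\mathcal N)$, so we may assume $t\ge2\ell$. We have $\sup|\partial_{J'}\Psi|\le Cw_{J'\setminus I}\prod_{I\setminus J'}|g_i|_1$, and $|g_j|_1\lesssim1$ for $j\notin I$.

Expand the product in (9) over the scales $(x_j)_{j\in J'}$. Let $x_*$ be the smallest scale, attained at $j_*$. Apply (4), and bound all factors $V_j$ and all indicators by $1$, except those of $j_*$. The variables $V_{j_*}$, $D^{j_*}_s$ and $(g_j)$ are independent. For $|\alpha|\le2$,

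$$\Big(1\wedge\frac{x_*}u\Big)\prod_{j\in J'}x_j^{-\alpha_j}\Big(1\wedge\frac{x_j}u\Big)\le u^{-|\alpha|}\le Cu^{-2}.$$

By Lemma 2, $e(x_k)P(D_s^{j_*}\le x_*)\lesssim\delta/\sqrt s$ for every $k\in J'$. Therefore

$$E|\mathcal U^\alpha|,\ E|\mathcal U_-^\alpha|\lesssim\frac{w_{J\setminus I}\,\mathcal N}{t-s},\qquad E|\mathcal R^{\alpha,e_k}|\lesssim\frac{w_{J'\setminus I}\,\mathcal N\,\delta}{(t-s)\sqrt s}.$$

The weights have bounded sums over all words.

In (7), the interval $[0,\ell]$ contributes $\lesssim\mathcal N\ell/t\le\mathcal N\delta/\sqrt t$. For $s\ge\ell$, use the first expansion in (8). The variable $\mathcal U_-^{\mathbf i}$ depends only on $\mathcal F_{s-\ell}$, $\Gamma$ and $(g_j)$. So (H2) gives $|E[A^{\mathbf i}_s\mathcal U_-^{\mathbf i}]|\lesssim\ell E|\mathcal U_-^{\mathbf i}|$. Finally, $\int_0^{t-\varsigma}(t-s)^{-1}s^{-1/2}ds\lesssim t^{-1/2}$. ∎

### 3.5 The cancellation at the barrier

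From now on we are in the main case. Take $s\le T-\varsigma$ and write

$$u=\sqrt{T-s},\qquad v^j_s=Q^j_{s,T}1,\qquad q^-=(\mu^j_-(v_s^j))_j .$$

Lemma 3 and (3) give $E|\partial^mv^i_s(x)|\lesssim x^{1-m}/u$. We need to gain one power of $x$ for

$$f_i(x):=E^\Gamma\big[\partial_i\Psi(q^-)\,v_s^i(x)\big].$$

Put $t_n=2^{-n}u^2$ for $0\le n<n_*$, where $n_*$ is the least integer with $t_{n_*-1}\le\varsigma^2$. Put $t_{n_*}=0$ and $t_{-1}=1$. Note that $n_*\lesssim1$. Let $\mathcal G_n$ be generated by the increments of $\Gamma$ after time $s+t_n$. Define

$$\Theta_n=\partial_i\Psi\big((\mu_-^j(v^j_{s+t_n}))_j\big),\qquad\pi_n=E[v_s^i\mid\mathcal G_n]=P_{t_n}v^i_{s+t_n},$$

where $P_t$ is the deterministic semigroup of $\bar X^i$ killed at $0$.

For fixed $Z$, both $\Theta_n$ and $\Theta_{n-1}$ are $\mathcal G_n$-measurable, and $\Theta_0$ does not depend on $\Gamma$. Telescoping gives

$$f_i=\Theta_0\pi_0+\sum_{n=1}^{n_*}E^\Gamma\big[(\Theta_n-\Theta_{n-1})\pi_n\big]. \tag{10}$$

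With $d_n^k=v^k_{s+t_n}-v^k_{s+t_{n-1}}$,

$$\Theta_n-\Theta_{n-1}=\sum_{k\ne i}\mu_-^k(d_n^k)\int_0^1\partial_i\partial_k\Psi\Big(\big(\mu_-^j(v^j_{s+t_{n-1}}+z\,d_n^j)\big)_j\Big)\,dz. \tag{11}$$

**Lemma 7.** For $m=2,3,4$ and $x\in[\varsigma/4,2\epsilon^{-\eta}]$,

$$|d_n^k|_1\lesssim\sqrt{t_{n-1}}\quad(n\ge1),\qquad\sqrt{t_{n-1}}\;E|\pi_n^{(m)}(x)|\lesssim u^{-2}x^{2-m}\quad(n\ge0). \tag{12}$$

Consequently $|f_i^{(m)}(x)|\lesssim w_iu^{-2}x^{2-m}$, uniformly in $Z$.

*Proof.* The function $v^k_r$ is the distribution function, given $\Gamma$, of $S_r=\max_{r\le r'\le T}(\bar Z_r^k-\bar Z^k_{r'})$. Hence $|d_n^k|_1\le E[\,|S_{s+t_n}-S_{s+t_{n-1}}|\mid\Gamma]$. The difference inside is at most twice the oscillation of $\bar Z^k$ on $[s,s+t_{n-1}]$. This proves the first bound.

We next show that

$$E|\pi_n^{(m)}(x)|\lesssim u^{-1}(x\vee\sqrt{t_n})^{1-m}.$$

For $x\ge\sqrt{t_n}$, apply Jensen's inequality to the bound on $E|\partial^mv_s^i(x)|$.

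For $x<\sqrt{t_n}$, use the explicit kernel of $P_t$, whose $m$-th derivative in $x$ is at most $Ct^{-(m+1)/2}e^{-(x-y)^2/Ct}$. If $n\ge1$, then $T-s-t_n\ge u^2/2$, so $Ev^i_{s+t_n}(y)\le Cy/u$ by (3). Integrating in $y$ gives $Cu^{-1}t_n^{(1-m)/2}$. If $n=0$, then $v^i_T=1$ and $t_0=u^2$, which gives the same bound.

For $n\ge1$ we have $\sqrt{t_{n-1}}\le4(x\vee\sqrt{t_n})$. For $n=0$ we have $(x\vee u)^{1-m}\le x^{2-m}/u$. This proves (12). The last assertion follows from (6), (10), (11) and $|\mu_-^k(d_n^k)|\le C|d_n^k|_1$. ∎

**Lemma 8.** In the main case, for $\alpha\neq0$, the following bounds hold.

(a) $E|\mathcal U^\alpha|\lesssim w_J/u$ for $|\alpha|\le2$.

(b) $E|\mathcal U_-^\alpha|\lesssim w_J/(u\sqrt s)$ for $|\alpha|\le3$. The same bound holds for the truncated $\mathcal U^\alpha$.

(c) $E|E^\Gamma\mathcal R^{\alpha,\nu}|\lesssim w_{J'}\,\delta^{|\nu|}/(u^2\sqrt s)$ for $|\alpha|\le2$ and $|\nu|=2$. In the truncated version this holds for $|\alpha|\le3$ and $|\nu|=1$.

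*Proof.* We have $n_j(x)\le4x\,v_s^j(4x)1_{\{D_s^j\le x\}}$. Fix scales $(x_j)$ with minimum $x_*$, and put $y_j=x_j\vee\delta$ and $y_*=x_*\vee\delta$. Apply (3) and Lemma 2 to the firm with the smallest scale:

$$E\prod_jn_j(x_j)\lesssim\frac{x_*}u\Big(1\wedge\frac{y_*}{\sqrt s}\Big)\prod_jx_j.$$

If $|\alpha|\le2$, then $x_*\prod x_j^{1-\alpha_j}\lesssim1$. This proves (a).

In all cases of (b) and (c),

$$x_*\prod x_j^{1-\alpha_j}\le Cy_*\prod y_j^{1-\alpha_j}.$$

This is clear if all $\alpha_j\le1$. It is also clear in the truncated version and for $\mathcal U_-^\alpha$, where $x_j\ge\delta/2$ for $j\in J$. For $\alpha=2e_i$ it follows from $x_*/y_*\le x_i/y_i$. Since $\alpha_j+\nu_j\ge1$ on $J'$, we obtain

$$E\prod_{j\in J'}R^j_{\alpha_j,\nu_j}\lesssim\frac{\delta^{|\nu|}}{u\sqrt s}\max\ y_*^2\prod_jy_j^{1-\alpha_j-\nu_j}\le\frac{\delta^{|\nu|}}{u\sqrt s}\max\ y_*^{\,2+|J'|-|\alpha+\nu|},$$

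where the maxima are over the scales. Because $|\alpha+\nu|\le4$, the last exponent is nonnegative unless $\alpha+\nu=4e_i$. This proves (b), and it proves (c) except in that case.

If $\alpha+\nu=4e_i$, then $\mathcal R^{\alpha,\nu}$ is $\partial_i\Psi(q^-)$ times the remainder in (5) for $f=\partial^{\alpha_i}v_s^i$ and $m=|\nu|$. By linearity, $E^\Gamma\mathcal R^{\alpha,\nu}$ is that remainder for $f=\partial^{\alpha_i}f_i$. Lemmas 2, 4 and 7 bound its mean absolute value by

$$\frac{w_i}{u^2\sqrt s}\sum_{x\in\mathbb D}x^{3-\alpha_i}\,e(x)^{4-\alpha_i}\,(x\vee\delta)\lesssim\frac{w_i\,\delta^{4-\alpha_i}}{u^2\sqrt s},\qquad\alpha_i\in\{2,3\}.\qquad∎$$

### 3.6 Conclusion

Set

$$\mathcal C_-=\sum_{\mathbf i,k}\gamma^{\mathbf i,k}\int_\ell^{T-\varsigma}E\,\mathcal U_-^{\mathbf ik}\,ds.$$

Let $\bar{\mathcal U}_-$ and $\bar{\mathcal C}_-$ be the corresponding quantities with $Z$ replaced by an independent copy of $\bar Z$.

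**Step 1: extracting the correction.** Killing at $\varsigma$ instead of $0$ changes $E\phi$ by $O(\varsigma)$, since the initial densities are bounded. So we may use (7). By Lemma 8(a), the interval $[0,\ell]$ contributes $\lesssim\ell$.

For $s\ge\ell$, insert the second expansion in (8) and apply (H2):

$$\Big|E[A_s^{\mathbf i}\mathcal U^{\mathbf i}]-\sqrt\epsilon\sum_k\gamma^{\mathbf i,k}E\,\mathcal U_-^{\mathbf ik}\Big|\lesssim\ell E|\mathcal U_-^{\mathbf i}|+\ell\sum_kE|\mathcal U_-^{\mathbf ik}|+\sum_{|\nu|=2}E|E^\Gamma\mathcal R^{\mathbf i,\nu}|.$$

The last term uses that $A_s^{\mathbf i}$ does not depend on $\Gamma$. By Lemma 8, the sum over $\mathbf i$ is $\lesssim\delta^2/((T-s)\sqrt s)$. Integrating in $s$,

$$|E\phi(L^\epsilon)-E\phi(\bar L)-\sqrt\epsilon\,\mathcal C_-|\lesssim\delta^2. \tag{13}$$

**Step 2: $|\mathcal C_--\bar{\mathcal C}_-|\lesssim\delta$.** We apply Proposition 6 at time $t=s-\ell$. The functions $g_j$ below depend on $\Gamma$, so in that proposition we use a fresh copy of $\Gamma$. They are tame by Lemma 3(i) and Jensen's inequality, because $\varrho(\delta)^{-3}=\epsilon^{-3/2}$.

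First let $|\alpha|\le3$ with $\alpha\ne3e_i$ for every $i$. Take $I=J$, $\Psi_0=\partial_J\Psi/w_J$ and $g_j=\chi\,\partial^{\alpha_j}v_s^j$. We have $|\chi\partial v_s^j|_1\le1$ and $E|\chi\partial^2v_s^j|_1\lesssim1/u$. At most one second derivative occurs, so $\mathcal N\lesssim1/u$.

Now let $\alpha=3e_i$. Then $E\,\mathcal U_-^\alpha=E\mu_-^i(f_i''')$, and we insert (10) and (11).

* For the term $n=0$, take $I=\{i\}$, $\Psi_0=\partial_i\Psi/w_i$, $g_i=\chi\pi_0'''$, and $g_j=\chi$ for $j\neq i$.
* For the term indexed by $(n,k,z)$, take $I=\{i,k\}$, $\Psi_0=\partial_i\partial_k\Psi/(w_iw_k)$, $g_i=\chi\pi_n'''$ and $g_k=\chi d_n^k$. For the other indices take $g_j=\chi(v^j_{s+t_{n-1}}+zd_n^j)$.

In each case (12) gives $\mathcal N\lesssim u^{-2}$.

Thus, for all the $\alpha$ that occur,

$$|E\,\mathcal U_-^\alpha-E\,\bar{\mathcal U}_-^\alpha|\lesssim w_J\Big(\frac{\delta}{(T-s)\sqrt{s-\ell}}+\epsilon\Big).$$

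Summing and integrating proves the claim.

**Step 3: $|\bar{\mathcal C}_--\mathcal C_d|\lesssim\delta$ for all $d\in[\delta/2,\delta]$.** The integrand in (2) is $O(w_J\epsilon^{-3/2})$. Up to $O(w_J\varsigma\epsilon^{-3/2})$, it is the mean of the truncated $\mathcal U^{\mathbf ik}$ for the limit model. So the interval $[T-\varsigma,T]$ contributes $O(\epsilon)$. The interval $[0,\ell]$ contributes $\lesssim\sqrt\ell$, by Lemma 8(b). On $[\ell,T-\varsigma]$, use the first expansion in (8) and Lemma 8(c).

Step 3 holds for every small $\epsilon$. Hence $|\mathcal C_d-\mathcal C_\delta|\le C\delta^{1-c\eta}$ for all small $\delta$ and all $d\in[\delta/2,\delta]$. Summing over dyadic scales shows that $\mathcal C$ exists and that $|\mathcal C_\delta-\mathcal C|\lesssim\delta$. Together with (13) and Step 2, this proves Theorem 1. ∎

## 4. Proofs of Theorems A and B

Condition on the types. All constants below are uniform over them.

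### 4.1 The hypotheses in regime (L)

Work in the fast time $s=t/\epsilon$, with rescaled Brownian motions extended to $s\in\mathbb R$. Say that an adapted process $\mathsf A$ has *short memory* if there is a stationary process $\mathsf A^*$, given by a fixed functional of the past Brownian increments, such that for all $p$

$$\|\mathsf A_s^*\|_p\le C_p,\qquad\|\mathsf A_s-\mathsf A^*_s\|_p\le C_pe^{-c_ps},\qquad\|\mathsf A_s^*-\mathsf A_s^{(R)}\|_p\le C_pe^{-c_pR}.$$

Here $\mathsf A_s^{(R)}$ is the conditional expectation of $\mathsf A_s^*$ given the increments on $[s-R,s]$. To check the last bound, any approximant measurable with respect to these increments suffices. So the class is closed under sums, products and conditioning on $B^0$.

*The process $h(Y^i)$ has short memory.* By (A2) and the Yamada–Watanabe argument [RY, Ch. IX, §3], the equation for $Y^i$ has a unique strong solution. Moreover, the difference of two solutions driven by the same noise has zero local time at $0$. Tanaka's formula then gives

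$$E|Y_s-Y'_s|=e^{-\kappa(s-s_0)}E|Y_{s_0}-Y'_{s_0}|.$$

Since $\beta(y)=o(|y|)$, Itô's formula bounds all moments uniformly in time. When $\beta\equiv1$, exponential moments are bounded too. By interpolation and (A3), $h(Y_s)-h(Y_s')$ decays exponentially in every $L^p$. Solutions started at $\theta$ at time $s_0$ converge to a stationary solution as $s_0\to-\infty$. The solution started at time $s-R$ supplies the approximant.

Now consider any system

$$dZ^i=b^i\,dt+\sigma^i\,dW^0+\varpi^i\,dW^i$$

whose coefficients, in fast time, are short-memory functionals of $(B^0,B^i,Y_0^i)$. Both the original model and (1) have this form. Let $\bar b$ and $\bar a$ be the stationary means. The moment bounds in (H1) are immediate. Condition (H3) follows from BDG, with $Z^{i*}$ built from the stationary coefficients.

For (H2), let $R=\epsilon^{-\eta}\le s$. Replacing $A_s^{\mathbf i}$ by $A_s^{\mathbf i,(R/2)}$ causes a negligible error. The new variable is centred and independent of the past up to time $s-R/2$. This gives the first bound in (H2).

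For the second bound, split $Z_t^k-Z^k_{t-\ell}$ into three parts.

* The drift contributes $O(\ell)$.
* The martingale increment over $[s-R,s-R/2]$ contributes $0$.
* On $[s-R/2,s]$, replace the integrands by their $(R/2)$-approximants. The product with $A_s^{\mathbf i,(R/2)}$ is then independent of the past up to time $s-R$.

This proves (H2), with

$$\gamma^{\mathbf i,k}=\lim_{R\to\infty}E\Big[A_0^{\mathbf i*}\int_{-R}^0\sigma_s^{k*}\,dW^0_s\Big]=\rho_3\lim_{R\to\infty}E\Big[A_0^{\mathbf i*}\int_{-R}^0\sigma_s^{k*}\,dB_s^0\Big]. \tag{14}$$

The limit converges exponentially fast, by short memory. The noises $W^k$ and $W^0-\rho_3B^0$ contribute nothing, because they are independent of the coefficients. In the original model, $\sigma^k=\rho_{1,k}h(Y^k)$.

Finally, conditional independence given $B^0$ shows that $\mathcal K$ is the Gram kernel of the variables $\rho_1E[h(Y^*)\mid B^0]$. Hence $\bar a\ge\lambda\,\mathrm{Id}$ with $\lambda=\inf(1-\rho_1^2)\bar\sigma^2>0$.

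### 4.2 The hypotheses in regime (S)

Itô's formula gives $\|Y_t-\theta\|_p\le C_p(\sqrt\epsilon+e^{-ct/\epsilon})$. This yields (H3), with the constant-volatility process as $Z^{i*}$. Condition (H1) holds as above.

For $t\ge\ell$, Taylor's formula shows that $A_t^{\mathbf i}$ is a linear combination of the $Y^j_t-\theta_j$, plus $O(\epsilon)$ in every $L^p$. Also

$$E[Y_t-\theta\mid\mathcal F_{t-\ell}]=e^{-\kappa\ell/\epsilon}(Y_{t-\ell}-\theta),\qquad\|A_t^{\mathbf i}(Z_t^k-Z^k_{t-\ell})\|_p\le C\sqrt{\epsilon\ell}\le C\ell.$$

So (H2) holds with $\gamma=0$.

### 4.3 Proof of Theorem A

For finite $N$, apply Theorem 1 and average over the types. This defines $\mathcal C^N$.

For fixed $\epsilon$, both expectations converge as $N\to\infty$. Hence

$$\limsup_{N,N'\to\infty}|\mathcal C^N(\phi)-\mathcal C^{N'}(\phi)|\le C\|\phi\|_{C^6}\,\epsilon^{1/2-\eta}$$

for every $\epsilon$. So $\mathcal C^\infty=\lim_N\mathcal C^N$ exists, and the estimate passes to the limit. Proportionality to $\rho_3$ follows from (14). ∎

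### 4.4 Proof of Theorem B

In regime (S), $|L^{\epsilon,\infty}-\tilde L^\epsilon|\le\sup f_0\cdot E[\sup_t|X_t^1-\tilde X_t^1|\mid\mathcal F^0]$, and (H3) gives the result.

In regime (L), conditional independence gives

$$E(L^{\epsilon,\infty}-\tilde L^\epsilon)^2=E\prod_{i=1}^2\big(1_{\{\tau_i\le T\}}-1_{\{\tilde\tau_i\le T\}}\big).$$

This is an alternating sum of four joint default probabilities, in which each of the two firms follows either the original dynamics or (1). Apply Theorem 1 to each, with $N=2$, $w_i=\frac12$ and $\phi(x)=x(2x-1)$. The four systems have the same $\bar b$ and $\bar a$, so the leading terms cancel.

The corrections are linear in $\gamma$. A word $\mathbf ik$ has at most three letters, so one firm, say $j$, appears in it at most once. If $\mathbf i$ has length one and differs from $k$, choose $j=k$. Then firm $j$ enters (14) either not at all, or linearly through $\sigma^{j*}$. In the latter case we may replace $\sigma^{j*}$ by $E[\sigma^{j*}\mid B^0]$, which is the same for both dynamics.

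So the alternating sum of each $\gamma^{\mathbf i,k}$ is zero. Only the remainders $O(\epsilon^{1-\eta})$ are left. ∎

## 5. Proof of Theorem C

Write $L=L^{\epsilon,\infty}$ and drop the firm index. Let $S=\max_{t\le T}(-Z_t)$, attained at time $t^*$, and let $G$ be the distribution function of $f_0$. Then $L=E[G(S)\mid\mathcal F^0]$. Fix $0<l_0<l_1<1$ and a small $\eta>0$.

**Step 1: a Gaussian direction.** Write $W^0=\rho_3B^0+\sqrt{1-\rho_3^2}\,W'$ and put $\zeta=W'_T/\sqrt T$. Given $B^0$ and the bridge of $W'$, we have $L=H(\zeta)$, and $\zeta$ is standard normal.

The path $Z$ depends on $(\zeta,W_T^1)$ only through

$$\rho_1\sqrt{1-\rho_3^2}\,\zeta+\sqrt{1-\rho_1^2}\,W^1_T/\sqrt T.$$

Integrating out $W_T^1$ shows that $H$ is a mixture of Gaussian convolutions of $[0,1]$-valued functions, with variances bounded below. Hence $|H^{(k)}|\le C_k$ for all $k$.

Lowering $\zeta$ by $z>0$ raises $S$ by at least $z\Xi$, where

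$$\Xi=\rho_1\sqrt{(1-\rho_3^2)/T}\int_0^{t^*}h(Y_t)\,dt\ge0.$$

By Fatou's lemma,

$$|H'(\zeta)|\ge E\big[f_0(S)\,\Xi\mid\mathcal F^0\big]. \tag{15}$$

**Step 2: for fixed $s_0>0$, w.o.p. $S\ge s_0$ implies $\Xi\ge c\,\epsilon^{2\eta}$.** First,

$$\Big\|\int_0^t\big(h(Y_s)^2-\bar\sigma^2\big)ds\Big\|_p\le C_p\sqrt\ell. \tag{16}$$

To see this, discard $[0,\ell]$ and subtract from the integrand its conditional expectation given $\mathcal F_{s-\ell}$. By (H2) this costs $O(\ell)$. The remaining terms at times $s,s+\ell,s+2\ell,\dots$ are martingale differences, and Burkholder's inequality gives (16).

Take $t=\epsilon^\eta$. W.o.p. we have $\max_{[0,t]}|Z|<s_0$, $\int_0^th^2\ge\lambda t/2$ and $\int_0^th^3\le1$. On this event, $S\ge s_0$ forces $t^*\ge t$, and

$$\int_0^th\ge\Big(\int_0^th^2\Big)^2\Big/\int_0^th^3\ge\lambda^2\epsilon^{2\eta}/4.$$

**Step 3: non-degeneracy.** We find $s_0,c_0>0$ such that, outside an event of probability $O(\epsilon^{1-\eta})$,

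$$L\in[l_0,l_1]\quad\Longrightarrow\quad P\big(S\ge s_0,\ f_0(S)\ge\epsilon^\eta\mid\mathcal F^0\big)\ge c_0 .$$

*Case (b).* Choose $s_0$ with $G(s_0)=l_0/2$. Then $L\ge l_0$ implies $P(S\ge s_0\mid\mathcal F^0)\ge l_0/2$. By (16) and the exponential martingale inequality, $P(S>R)=O(\epsilon)$ for $R=C\sqrt{\log(1/\epsilon)}$. So $P(S>R\mid\mathcal F^0)\le l_0/4$ outside an event of probability $O(\epsilon)$. Finally, $f_0\ge\epsilon^\eta$ on $[s_0,R]$ for small $\epsilon$.

*Case (a).* Choose $x_-<s_0<s_1<s_2<s_3<x_+$ with $G(s_1)=l_0/4$ and $G(s_2)=1-(1-l_1)/4$. Let $G_1$ and $G_2$ be the uniform distribution functions on $[s_0,s_1]$ and $[s_2,s_3]$. Then

$$1_{[s_1,s_2]}\le G_1-G_2\le1_{[s_0,s_3]}.$$

Let $\tilde S$ be the analogue of $S$ for (1), and let $\tilde F$ be its distribution function given $\mathcal F^0$. Apply Theorem B with the three initial laws $G,G_1,G_2$, and use Chebyshev's inequality. Outside an event of probability $O(\epsilon^{1-\eta})$, replacing $S$ by $\tilde S$ changes the conditional mean of each of these functions by less than any prescribed constant.

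So we may assume $\tilde L^\epsilon\in[l_0/2,(1+l_1)/2]$. This gives

$$\tilde F(s_1)\le1-l_0/4,\qquad\tilde F(s_2)\ge(1-l_1)/4.$$

Given $\mathcal F^0$, the variable $\tilde S$ is a functional of $W^1$ that is Lipschitz along Cameron–Martin directions, with constant $\bar\sigma\sqrt T$. Let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality [B] gives

$$\Phi^{-1}(\tilde F(s_2))\ge\Phi^{-1}(\tilde F(s_1))+\frac{s_2-s_1}{\bar\sigma\sqrt T}.$$

These three inequalities bound $\tilde F(s_2)-\tilde F(s_1)$ below by a positive constant. Hence $P(S\in[s_0,s_3]\mid\mathcal F^0)\ge c_0$. Since $f_0$ is bounded below on $[s_0,s_3]$, the implication follows.

In both cases, (15), Step 2 and Markov's inequality now give

$$P\big(L\in[l_0,l_1],\ |H'(\zeta)|\le2\epsilon^{4\eta}\big)\le C\epsilon^{1-\eta}. \tag{17}$$

**Step 4: Fourier inversion.** Let $\varphi\in C_c^\infty(0,1)$. Let $\psi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Define the measure

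$$\mathsf m_\epsilon(B)=E\big[\varphi(L)\,\psi(\epsilon^{-4\eta}H'(\zeta));\ L\in B\big].$$

By (17), applied to an interval containing the support of $\varphi$, it differs from $\varphi\cdot\mathrm{Law}(L)$ by $O(\epsilon^{1-\eta})$ in total variation.

Integrate by parts $K$ times in $\zeta$, using $e^{i\omega H}=(i\omega H')^{-1}\partial_\zeta e^{i\omega H}$. Each division by $H'$, and each derivative, costs at most $C\epsilon^{-4\eta}$. Hence

$$|\hat{\mathsf m}_\epsilon(\omega)|\le C_K(\epsilon^{8\eta}|\omega|)^{-K}.$$

Put $\phi_\omega(x)=\varphi(x)e^{i\omega x}$, $m_0(\omega)=E\phi_\omega(\bar L^\infty)$ and $m_1(\omega)=\mathcal C^\infty(\phi_\omega)$. Theorem A gives

$$|\hat{\mathsf m}_\epsilon(\omega)-m_0(\omega)-\sqrt\epsilon\,m_1(\omega)|\le C\epsilon^{1-\eta}(1+|\omega|)^6.$$

For large $|\omega|$, use these two bounds at $\epsilon=|\omega|^{-1/(9\eta)}$ and at $\epsilon/4$, and solve for $m_0$ and $m_1$. This gives

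$$|m_0(\omega)|+|m_1(\omega)|\le C|\omega|^{-(1/2-55\eta)/(9\eta)}.$$

Since $\eta$ is arbitrary, $m_0$ and $m_1$ decay faster than any power. Since $\varphi$ is arbitrary, this proves that $p_0$ and $p_1$ exist and are smooth on $(0,1)$.

Now invert the Fourier transform, splitting the integral at $|\omega|=\epsilon^{-9\eta}$. The density of $\mathsf m_\epsilon$ is uniformly within $C\epsilon^{1-64\eta}$ of $\varphi\,(p_0+\sqrt\epsilon\,p_1)$. Take $\varphi=1$ near $[l_0,l_1]$ and rename $\eta$. This gives the total variation bound.

For the two payoffs, write $\phi=\varphi\phi+(1-\varphi)\phi$. The first part is covered by the total variation bound on a larger interval. The second part is smooth and is covered by Theorem A. ∎

## 6. The homogeneous correction and sharpness

Suppose all firms have the same type. The limit is then the model of [BHHJR]. Its density $f_s$ of surviving firms solves

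$$df=\big(\tfrac12\bar\sigma^2f''-\bar bf'\big)dt-\sqrt{\mathcal K}\,f'\,dW^0,\qquad f_s(0)=0.$$

Let $v_s(x)$ be the probability, given $W^0$, of surviving on $[s,T]$ from $x$. Put $\mathcal I_k=\int_d^\infty f_s\,\partial^kv_s\,dx$. Since $A^{(i)}=-A^{(i,i)}$, only four constants from (14) are needed:

$$\gamma_1=\gamma^{(1,1),1},\quad\gamma_2=\gamma^{(1,1),2},\quad\gamma_3=\gamma^{(1,2),1},\quad\gamma_4=\gamma^{(1,2),3}.$$

In Section 3 we may take $\lambda=\bar\sigma^2-\mathcal K$, so that $\Gamma$ is the market factor. By the conditional law of large numbers, $N^{|J|}\partial_J\Psi$, evaluated along the limit model, tends to $(-1)^{|J|}\phi^{(|J|)}(\bar L^\infty)$. The limit $d\downarrow0$ in (2) is uniform in $N$. Therefore

$$\mathcal C^\infty(\phi)=\lim_{d\downarrow0}\int_0^TE\Big[-\gamma_1\phi'\,(\mathcal I_3-\mathcal I_2)+\phi''\,\mathcal I_1\big(\gamma_2(\mathcal I_2-\mathcal I_1)+2\gamma_3\mathcal I_2\big)-\gamma_4\phi'''\,\mathcal I_1^3\Big]ds, \tag{18}$$

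with the derivatives of $\phi$ evaluated at $\bar L^\infty$. So, given the one-dimensional limit model, the volatility dynamics enter the correction through only four numbers.

**The rate $\sqrt\epsilon$ is attained.** In the Heston model, $h(y)=\beta(y)=\sqrt{|y|}$ with $\theta>0$. Formula (14) and the Itô isometry give

$$\gamma_1=\frac{\rho_1\rho_2\rho_3\,\xi\theta}{2\kappa}.$$

For $\phi(x)=x$, formula (18) equals $-\gamma_1\mathcal J(T)$, where

$$\mathcal J(T)=\int_0^TE\big[(\partial^3-\partial^2)P_{T-s}1(\bar X_s^1);\ \bar X^1_s>0\big]\,ds.$$

This integral converges absolutely and grows at most exponentially in $T$. Indeed, the killed density is at most $Cx(1+s^{-1/2})$, and $|\partial^mP_t1(x)|\le Ce^{Ct}t^{-m/2}e^{-x^2/Ct}$ for $m=2,3$.

The Laplace transform of $t\mapsto P_t1(x)$ is $(1-e^{-\nu x})/z$, with $\nu=\nu(z)>0$. So for large $z$,

$$\int_0^\infty e^{-zT}\mathcal J(T)\,dT=\frac{\nu^3+\nu^2}z\int_0^\infty e^{-zs}E\big[e^{-\nu\bar X_s^1};\ \bar X^1_s>0\big]\,ds>0.$$

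If $\rho_1\rho_2\rho_3\xi\ne0$, the constant-volatility approximation therefore has error of exact order $\sqrt\epsilon$ for a set of maturities of positive measure.
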